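\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the exact rate in the martingale central limit theorem by Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Berry--Esseen bound of El Machkouri and Ouchti for martingales whose conditional third moments are dominated by their conditional variances. We obtain it in the sharper form due to Fan, with an absolute constant. One application of Jensen's inequality bounds all the errors of Lindeberg's method in terms of the final value of the martingale, and these bounds form a Riemann sum. The proof uses no stopping time, no induction and no estimate of the distribution of an intermediate sum.
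\end{abstract}

\section{Introduction and notations}

For $n$ independent copies of a random variable with a finite third moment, the error in the central limit theorem is $O(n^{-1/2})$, by the theorem of Berry \cite{Berry} and Esseen \cite{Esseen}. For martingales a logarithm appears. Bolthausen \cite{Bolt} obtained the rate $n^{-1/2}\log n$ for uniformly bounded increments whose conditional variances add up to $n$, and showed that it cannot be improved. Renz \cite{Renz} found the exact rates under conditional moments of order between $2$ and $3$ when the conditional variances are constant. El Machkouri and Ouchti \cite{EO} allowed both unbounded increments and random conditional variances. Fan \cite{Fan}, adapting the argument of Grama and Haeusler \cite{GH} for bounded increments, strengthened their bound to one which does not involve the number of summands. Recently, Su and Sun \cite{SS} and Wu \cite{Wu} have proved multivariate bounds, with higher powers of $\log n$.

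Throughout, $X=(X_1,\dots,X_n)$ is a square integrable martingale difference sequence for a filtration $(\F_k)_{0\le k\le n}$, and $E_k$ is the conditional expectation given $\F_k$. We write
$$
S_k=\sum_{i=1}^kX_i,\qquad \sigma_k^2=E_{k-1}X_k^2,\qquad
v_n^2=\sum_{k=1}^nEX_k^2,\qquad V_n^2=\frac1{v_n^2}\sum_{k=1}^n\sigma_k^2,
$$
and we assume $v_n>0$. With $\Phi$ the standard normal distribution function, let
$$
\delta(W)=\sup_{t\in\R}|P(W\le t)-\Phi(t)|,\qquad \Delta_n=\delta(S_n/v_n).
$$
Given real numbers $\gamma=(\gamma_k)_k$, we put $u_n=\max_{k\le n}\gamma_k$, and we write $X\in\M_n(\gamma)$ when
$$
E_{k-1}|X_k|^3\le\gamma_k\,\sigma_k^2\quad\text{a.s.},\qquad 1\le k\le n.
$$
Our subject is Theorem 1 of \cite{EO}.

\medskip
\noindent\textbf{Theorem (El Machkouri and Ouchti, 2004)} {\em If $n\ge2$, $X\in\M_n(\gamma)$ and $V_n^2=1$ a.s., then
$$
\Delta_n\le L(\gamma)\,\frac{u_n\log n}{v_n},
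$$
where $L(\gamma)$ depends only on $\gamma$.}
\medskip

The earlier proofs begin, as ours does, with Bolthausen's version of Lindeberg's method \cite{Lind}. A small Gaussian variable is added to $S_n$, and the increments are replaced one at a time by conditionally Gaussian ones. The difficulty is to add up the errors. The $k$th error depends both on $S_{k-1}$ and on the conditional variance that remains at time $k$, and these two quantities are random and dependent.

In \cite{EO}, following \cite{Bolt}, this is handled by cutting time into blocks with stopping times, using a maximal inequality in each block, and arguing by induction on $n$ over a class of martingales. The simplest proof we know of is Fan's \cite[Section 3.1]{Fan}. It avoids the induction, but it makes a random time change, bounds the error at each stopping time by the Kolmogorov distance of the stopped martingale, and then compares that distance with $\Delta_n$. Wu \cite{Wu} also uses a time change, taken from \cite{SS}, together with a supremum over all stopping times.

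We remove this part of the argument altogether. If $Y_k=t-S_k$ and $T_k$ is the remaining variance, the $k$th error is at most a multiple of $\sigma_k^2(Y_{k-1}^2+T_k)^{-3/2}$. By Jensen's inequality we may replace $Y_{k-1}$ by $Y_n$ under the expectation, at the cost of a constant factor. All the terms then contain the same variable $Y_n$, and their sum is bounded, path by path, by an elementary integral.

This step, which we have not seen elsewhere, is the contribution of the present note. The bounds themselves are known, and so are the other ingredients. In particular, the form of the telescoping sum and the final absorption of $\Delta_n$ are as in \cite{GH,Fan}, and pathwise summation along the remaining variance is familiar for Wasserstein distances, where the weights do not involve $S_{k-1}$ (see for example \cite[Section 3]{SS}). No result from the cited papers is used without proof.

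\section{Main Results}

For $\eps>0$ let $\ell(\eps)=\eps\,(1+\log^+(1/\eps))$, where $\log^+=\max(\log,0)$. The first inequality below is Fan's form of the bound \cite[Theorem 2.1]{Fan}. The second is the theorem of El Machkouri and Ouchti, with a constant that does not depend on $\gamma$.

\begin{Th}\label{main}
There is an absolute constant $L$ such that every $X\in\M_n(\gamma)$ with $V_n^2=1$ a.s.\ satisfies
$$
\Delta_n\le L\,\ell(u_n/v_n).
$$
In particular, $\Delta_n\le 2L\,u_n(\log n)/v_n$ for $n\ge2$.
\end{Th}

\begin{Rem}{\em The restriction $n\ge2$ is implicit in \cite{EO} and is needed because $\log1=0$. The first inequality holds for all $n\ge1$.}
\end{Rem}

Since the first inequality does not involve the number of increments, we are free to append as many as we wish. This gives Theorem 2 of \cite{EO} as well.

\begin{Th}\label{general}
With the same constant $L$, every $X\in\M_n(\gamma)$ satisfies
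$$
\Delta_n\le 2L\,\ell(u_n/v_n)+8\min\left\{\|V_n^2-1\|_\infty^{1/2},\ \|V_n^2-1\|_1^{1/3}\right\}.
$$
For $n\ge2$, one may replace $\ell(u_n/v_n)$ by $2u_n(\log n)/v_n$.
\end{Th}

We use two elementary lemmas, neither of which concerns martingales. The first is a weighted form of Taylor's formula. Its proof follows the two cases of \cite[Section 3.1]{Fan}, where the weight decays like $|x|^{-2}$. We keep the weight $(1+x^2)^{-3/2}$ because, after scaling, it makes the error a convex function of $Y_{k-1}^2+T_k$.

\begin{Lem}\label{taylor}
There is an absolute constant $A\ge1$ such that, for all real $x$ and $h$,
$$
\Big|\Phi(x+h)-\Phi(x)-h\Phi'(x)-\frac{h^2}2\Phi''(x)\Big|\le\frac{A\,|h|^3}{(1+x^2)^{3/2}}.
$$
\end{Lem}

In the second lemma, (\ref{smooth}) is the smoothing inequality of \cite[Lemma 1]{Bolt}, up to the value of the constant. A dyadic version of the computation behind (\ref{neg}) appears in \cite[Section 3.4]{Wu}.

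\begin{Lem}\label{conc}
Let $W$ be a real random variable and let $a>0$. For every real $t$,
\begin{equation}\label{neg}
E\,\frac1{|t-W|\vee a}\le1+\log^+\frac1a+\frac{2\delta(W)}a.
\end{equation}
If $\eta$ is a random variable with $E(\eta^2\,|\,W)\le a^2$ a.s., then
\begin{equation}\label{smooth}
\delta(W)\le2\delta(W+\eta)+4a.
\end{equation}
\end{Lem}

\section{Proofs}

Relations between random variables hold almost surely. In both theorems we set $\eps=u_n/v_n$ and divide $X$ by $v_n$, so that $v_n=1$ and
\begin{equation}\label{hyp}
E_{k-1}|X_k|^3\le\eps\,\sigma_k^2,\qquad 1\le k\le n.
\end{equation}
Since $\sigma_k^3\le E_{k-1}|X_k|^3$, we have $\sigma_k\le\eps$. Hence $1\le n\eps^2$, and for $n\ge2$
$$
\ell(\eps)\le\eps\,(1+\tfrac12\log n)\le2\eps\log n.
$$
So the second assertion of each theorem follows from the first.

Let $Z$ be a standard normal variable independent of $\F_n$. Adding two independent Gaussian variables shows that, for real $y,b$ and $s>0$,
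\begin{equation}\label{gauss}
E\,\Phi\Big(\frac{y-bZ}{\sqrt s}\Big)=\Phi\Big(\frac y{\sqrt{s+b^2}}\Big).
\end{equation}
Taking $s=1$ and using $|\Phi'|\le1$, we get
\begin{equation}\label{scale}
\big|\Phi\big(y/\sqrt{1+b^2}\big)-\Phi(y)\big|\le|b|.
\end{equation}

\medskip
\noindent{\em Proof of Theorem \ref{main}.} Fix $t\in\R$ and $\theta\ge\eps$. For $0\le k\le n$ let
$$
Y_k=t-S_k,\qquad T_k=\theta^2+1-\sum_{i=1}^k\sigma_i^2,\qquad U_k=\Phi\Big(\frac{Y_k}{\sqrt{T_k}}\Big).
$$
The assumption $V_n^2=1$ says that $T_n=\theta^2$. For $k\ge1$, the variable $T_k$ is $\F_{k-1}$-measurable and $\sigma_k^2\le\theta^2\le T_k$, so that $T_{k-1}=T_k+\sigma_k^2\le2T_k$.

\smallskip
{\em Step 1: one replacement.} Put $x=Y_{k-1}/\sqrt{T_k}$, which is $\F_{k-1}$-measurable. By the definition of $U_k$ and by (\ref{gauss}),
$$
U_k=\Phi\Big(x-\frac{X_k}{\sqrt{T_k}}\Big),\qquad
U_{k-1}=E_{k-1}\Phi\Big(x-\frac{\sigma_kZ}{\sqrt{T_k}}\Big).
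$$
Given $\F_{k-1}$, the variables $X_k$ and $\sigma_kZ$ have the same first two moments, and their absolute third moments are at most $\eps\sigma_k^2$ and $2\eps\sigma_k^2$. Expanding both expressions at $x$ by Lemma \ref{taylor} gives
\begin{equation}\label{onestep}
|E_{k-1}U_k-U_{k-1}|\le\frac{3A\eps\,\sigma_k^2}{T_k^{3/2}(1+x^2)^{3/2}}
=\frac{3A\eps\,\sigma_k^2}{(Y_{k-1}^2+T_k)^{3/2}}.
\end{equation}

{\em Step 2: summing the errors.} By orthogonality of the increments,
$$
E_{k-1}Y_n^2=Y_{k-1}^2+E_{k-1}\sum_{i=k}^n\sigma_i^2=Y_{k-1}^2+T_{k-1}-\theta^2.
$$
Thus $E_{k-1}(Y_n^2+T_{k-1})\le4(Y_{k-1}^2+T_k)$. Since $s\mapsto s^{-3/2}$ is decreasing and convex, Jensen's inequality yields
\begin{equation}\label{jensen}
\frac1{(Y_{k-1}^2+T_k)^{3/2}}\le8\,E_{k-1}\frac1{(Y_n^2+T_{k-1})^{3/2}}.
\end{equation}
Insert (\ref{jensen}) in (\ref{onestep}), take expectations and sum over $k$. As $\sigma_k^2=T_{k-1}-T_k$ is $\F_{k-1}$-measurable, we obtain a lower Riemann sum:
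\begin{align}
|EU_n-U_0|&\le24A\eps\,E\sum_{k=1}^n\frac{T_{k-1}-T_k}{(Y_n^2+T_{k-1})^{3/2}}\notag\\
&\le24A\eps\,E\int_{\theta^2}^\infty\frac{ds}{(Y_n^2+s)^{3/2}}
=K\eps\,E\,\frac1{\sqrt{Y_n^2+\theta^2}},\label{sum}
\end{align}
where $K=48A$.

\smallskip
{\em Step 3: conclusion.} We have $EU_n=P(S_n+\theta Z\le t)$, and $|U_0-\Phi(t)|\le\theta$ by (\ref{scale}). Since $\sqrt{Y_n^2+\theta^2}\ge|t-S_n|\vee\theta$, inequality (\ref{neg}) bounds the right side of (\ref{sum}) uniformly in $t$. By (\ref{smooth}), therefore,
$$
\Delta_n\le2\delta(S_n+\theta Z)+4\theta
\le2K\eps\Big(1+\log^+\frac1\theta+\frac{2\Delta_n}\theta\Big)+6\theta.
$$
For $\theta=8K\eps$ this gives $\Delta_n\le2K\ell(\eps)+\Delta_n/2+48K\eps$, and so $\Delta_n\le100K\,\ell(\eps)$.\fin

\noindent{\em Proof of Theorem \ref{general}.} Let $Q_k=\sum_{i\le k}\sigma_i^2$, so that $Q_n=V_n^2\le n\eps^2$. By Theorem \ref{main} we may assume that $Q_n$ is not a.s.\ equal to $1$.

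We use Bolthausen's device of supplying the missing variance with random signs. Given a bounded $\F_n$-measurable variable $D\ge0$, choose an integer $m>\|D\|_\infty/\eps^2$ and append the increments $\sqrt{D/m}\,e_1,\dots,\sqrt{D/m}\,e_m$, where the $e_j$ are independent symmetric signs, independent of $\F_n$. These martingale differences are bounded by $\eps$, so they satisfy (\ref{hyp}). Their conditional variances add up to $D$, and their sum $\eta$ satisfies $E_n\eta=0$ and $E_n\eta^2=D$.

First let $d=\|Q_n-1\|_\infty$ and take $D=1+d-Q_n\in[0,2d]$. The extended sequence, divided by $\sqrt{1+d}$, satisfies (\ref{hyp}) and has total conditional variance $1$. Theorem \ref{main} and (\ref{scale}) give $\delta(S_n+\eta)\le L\ell(\eps)+\sqrt d$. By (\ref{smooth}) with $a=\sqrt{2d}$,
$$
\Delta_n\le2L\,\ell(\eps)+8\sqrt d.
$$

Now let $d=\|Q_n-1\|_1$. Define $\F_{k-1}$-measurable factors $c_k\in[0,1]$ by
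$$
c_k^2\sigma_k^2=(Q_k\wedge1)-(Q_{k-1}\wedge1),
$$
with $c_k=0$ where $\sigma_k=0$. The martingale differences $c_kX_k$ satisfy (\ref{hyp}) and have total conditional variance $Q_n\wedge1$. Extend them with $D=(1-Q_n)^+$. By Theorem \ref{main}, the sum $S'=\sum_kc_kX_k+\eta$ satisfies $\delta(S')\le L\ell(\eps)$. Since $(1-c_k)^2\le1-c_k^2$,
$$
E(S_n-S')^2=E\sum_{k=1}^n(1-c_k)^2\sigma_k^2+ED\le E(Q_n-1)^++E(1-Q_n)^+=d.
$$
Chebyshev's inequality gives $P(|S_n-S'|>d^{1/3})\le d^{1/3}$. As $|\Phi'|\le1$, it follows that $\Delta_n\le L\ell(\eps)+2d^{1/3}$.\fin

\noindent{\em Proof of Lemma \ref{taylor}.} Choose $c$ such that $|\Phi^{(j)}(z)|\le c\,(1+|z|)^{-j}$ for all real $z$ and $j=1,2,3$. Let $R$ be the left side of the inequality, and let $w=|h|/(1+|x|)$. If $w\le1/2$, then $1+|z|\ge(1+|x|)/2$ for every $z$ between $x$ and $x+h$, and Taylor's formula gives $R\le\frac86cw^3$. If $w>1/2$, the triangle inequality gives
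$$
R\le1+cw+\tfrac12cw^2\le(8+5c)w^3.
$$
Since $1+|x|\ge\sqrt{1+x^2}$, we can take $A=8+5c$.\fin

\noindent{\em Proof of Lemma \ref{conc}.} Write $\delta=\delta(W)$. Since $\Phi'\le1/2$, we have $P(|t-W|<r)\le(r\wedge1)+2\delta$ for $r>0$. Hence, for $p,b>0$,
\begin{equation}\label{layer}
E\,\frac1{(|t-W|\vee b)^p}=p\int_b^\infty\frac{P(|t-W|<r)}{r^{p+1}}\,dr
\le p\int_b^\infty\frac{(r\wedge1)+2\delta}{r^{p+1}}\,dr.
\end{equation}
The case $p=1$, $b=a$ gives (\ref{neg}).

For (\ref{smooth}), let $B=\{|\eta|\ge|t-W|\vee2a\}$. Chebyshev's inequality given $W$, followed by (\ref{layer}) with $p=2$ and $b=2a$, shows that $P(B)\le a+\delta/2$. Outside $B$, the inequality $W\le t-2a$ implies $W+\eta\le t$, which in turn implies $W\le t+2a$. Thus
$$
P(W\le t-2a)-P(B)\le P(W+\eta\le t)\le P(W\le t+2a)+P(B).
$$
Since $|\Phi(t\pm2a)-\Phi(t)|\le a$ and $t$ is arbitrary, we obtain $\delta\le\delta(W+\eta)+2a+\delta/2$, which is (\ref{smooth}).\fin

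\end{document}
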